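\documentclass [11pt] {article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand {\qed} {\null \hfill \rule{2mm}{2mm}}
\newcommand {\pf} {\noindent {\it Proof.} }

\def\sep{{\rm sep}}
\def\Res{{\rm Res}}
\def\bp{{\bf p}}
\def\br{{\bf r}}
\def\bx{{\bf x}}
\def\one{{\bf 1}}
\def\la{\langle}
\def\ra{\rangle}

\begin {document}

\title{{\Large{\bf Close conjugates near a given real number}}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine the best exponent with which every transcendental real number can
be approximated by $t \ge 3$ conjugates of an algebraic number of degree $d$, or
of an algebraic integer of degree $d+1$. It is equal to $(d+t)/t^2$ as soon as
$d \ge t^2/(t-2)$. This answers a question left open by Roy and Waldschmidt.
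For pairs of conjugates, we find the exponent up to a factor $9/8$.
\end{abstract}

\section{Introduction}

For an integer polynomial $P(X)$, let $H(P)$ be the largest modulus of a
coefficient and $\sep(P)$ the smallest distance between two distinct roots.
If $P(X)$ is separable of degree $d$, then $\sep(P) \gg H(P)^{1-d}$, by
Mahler \cite{Mah64}. In the opposite direction, Bugeaud and Dujella \cite{BD1}
found, for each $d \ge 4$, a family of irreducible polynomials with
$$
\sep(P) \ll H(P)^{-\frac{d}{2} - \frac{d-2}{4(d-1)}};
$$
see \cite{BD2,Bu} for later results. The close roots in this family tend to a
rational point. By a metric argument, Beresnevich, Bernik, and G\"otze \cite{BBG}
obtained well distributed pairs of conjugates at a distance of order
$H(P)^{-(d+1)/3}$. Neither result says what happens near a point that is given
in advance.

Thus, let $\xi$ be a transcendental real number and $t$ a positive integer.
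We ask for which exponents $w$ there are a constant $c$ and infinitely many
irreducible integer polynomials $P(X)$ of given degree with $t$ distinct roots
$\alpha_1, \ldots, \alpha_t$ such that
\begin{equation} \label{approx}
\max_{1 \le i \le t} |\xi - \alpha_i| \le c \, H(P)^{-w}.
\end{equation}
For $t=1$, this is the problem of Wirsing \cite{Wi} and, when $P(X)$ has to be
monic, that of Davenport and Schmidt \cite{DS2}. Roy and Waldschmidt \cite{RW}
proved that, for every $\xi$ and with monic polynomials of degree $d+1$, one can take
$$
w = \frac{d+1}{4t^2}, \quad \mbox{for $d \ge 4t$}.
$$
They showed that the factor $1/4$ cannot be raised above $2$, and remarked that the
optimal exponent is hard to predict. When all the roots, or all but one in the monic
case, have to be close to $\xi$, Alain \cite{Al} found that the optimal exponent is
$$
w = \frac{2}{d}, \quad \mbox{for $d = t$},
$$
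both for polynomials of degree $d$ and for monic polynomials of degree $d+1$.

In this note we solve the problem for every $t \ge 3$ and all but a few of the
smallest degrees.

\begin{theorem} \label{tm1}
Let $t \ge 3$ and $d \ge t^2/(t-2)$ be integers. Let $\xi$ be a real number which is
not algebraic of degree at most $1 + d/t$. Then there are a constant $c$ and infinitely
many irreducible integer polynomials $P(X)$ of degree $d$ having $t$ distinct real
roots $\alpha_1, \ldots, \alpha_t$ with
$$
\max_{1 \le i \le t} |\xi - \alpha_i| \le c \, H(P)^{-(d+t)/t^2}.
$$
The same is true for monic irreducible integer polynomials of degree $d+1$.
\end{theorem}

The exponent cannot be increased, even if complex roots and lower degrees are allowed.

\begin{theorem} \label{tm2}
Let $2 \le t \le d$ and $w > (d+t)/t^2$. Let $\xi$ be an irrational real number whose
convergents $p_k/q_k$ satisfy $\log q_{k+1} / \log q_k \to \infty$. Then, for any $c$,
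inequality (\ref{approx}) holds for only finitely many irreducible integer polynomials
which have degree at most $d$, or are monic of degree $d+1$.
\end{theorem}

For instance, the optimal exponent is $5/3$ for $(d,t) = (12,3)$ and $5/4$ for
$(d,t) = (16,4)$, where \cite{RW} gives $13/36$ and $17/64$.
The assumption on $d$ in Theorem \ref{tm1} holds whenever $d \ge t+6$, and
for $t \ge 6$ it reads $d \ge t+3$. By Liouville's inequality, the conclusion of
Theorem \ref{tm1} is false for algebraic $\xi$ of degree less than $1 + d/t$.

Theorem \ref{tm2} is elementary and we prove it at once. Let $P(X)$ be as in its
statement, satisfy (\ref{approx}), and have large height $H$. Fix $\varepsilon > 0$ and
define $k$ by $q_k \le H^{(1+\varepsilon)/t} < q_{k+1}$. Since $P(X)$ has no rational
root, $|P(p_k/q_k)| \ge q_k^{-d}$ if its degree is at most $d$. If it is monic of degree
$d+1$, then the non-zero integer $(q_{k-1} q_k)^{d+1} P(p_k/q_k)$ is a multiple of
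$q_{k-1} \ge 2$ and is congruent to $(q_{k-1} p_k)^{d+1} \equiv \pm 1$ modulo $q_k$, so
its modulus is at least $q_k - 1$. In both cases we get
$$
q_k^{-d-\varepsilon} \le |P(p_k/q_k)| \ll H \max \{ H^{-w}, q_{k+1}^{-1} \}^t .
$$
Now $H q_{k+1}^{-t} \le q_{k+1}^{-t \varepsilon / (1 + \varepsilon)} = o(q_k^{-d-\varepsilon})$.
Hence $H^{tw-1} \ll q_k^{d+\varepsilon} \le H^{(d+\varepsilon)(1+\varepsilon)/t}$,
and this bounds $H$ if $\varepsilon$ is small enough.

For two conjugates we fall short of the exponent $(d+2)/4$ allowed by
Theorem \ref{tm2}. We reach eight ninths of it, in place of the exponent
$(d+1)/16$ of \cite{RW}.

\begin{theorem} \label{tm3}
Let $d \ge 2$ be an integer. Let $\xi$ be a real number which is not algebraic of degree
at most $4(d+2)/9$. Then there are a constant $c$ and infinitely many irreducible integer
polynomials $P(X)$ of degree $d$ having two distinct real roots $\alpha_1, \alpha_2$ with
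$$
\max \{ |\xi - \alpha_1|, |\xi - \alpha_2| \} \le c \, H(P)^{-2(d+2)/9}.
$$
The same is true for monic irreducible integer polynomials of degree $d+1$.
\end{theorem}

The frame of our proof is due to Davenport and Schmidt \cite{DS2} and was adapted to
several conjugates in \cite{RW}. By duality, it is enough to exclude certain small
integer linear forms. A Hankel determinant attaches a polynomial $G$ to each such form, and
these polynomials are compared by means of resultants, as in Gelfond's criterion. What is
new is an inequality for each irreducible factor of $G$ which takes all its roots into
account (Lemma \ref{factor}), together with three lemmas in the plane which exploit it
without loss. These were suggested by Reider's method \cite{Re} and the Hodge index theorem,
the degree and the logarithmic height playing the part of the bidegree of a curve on
$\mathbb{P}^1 \times \mathbb{P}^1$. No algebraic geometry is used.

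\section{Application to Wirsing's problem for several conjugates}

Let $1 \le t \le d$. Denote by $e_t(d, \xi)$ the supremum of the $w$ for which
(\ref{approx}), with $c=1$, holds for infinitely many irreducible integer polynomials of
degree at most $d$. Define $e_t^*(d, \xi)$ in the same way with monic polynomials, and put
$$
e_t(d) = \inf_{\xi} \, e_t(d, \xi), \qquad e_t^*(d) = \inf_{\xi} \, e_t^*(d, \xi),
$$
where $\xi$ runs through the transcendental real numbers.

The number $e_1(d, \xi) - 1$ is Koksma's exponent $w_d^*(\xi)$; see
\cite[Chapter 3]{BuLiv}. Wirsing's conjecture is the equality
$$
e_1(d) = d+1.
$$
It is classical for $d=1$, was proved in \cite{DS1} for $d=2$, and is open for $d \ge 3$.
Po\"els \cite{Po} showed that $e_1(d) \ge 1 + d/(2 - \log 2)$. The corresponding
statement for algebraic integers is false, since Roy \cite{Ro} proved that
$e_1^*(3) = (3 + \sqrt{5})/2$, which is less than $e_1(2)$.

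The numbers in Theorem \ref{tm2} are Liouville numbers, hence transcendental.
Our three theorems therefore give the following.

\begin{corollary} \label{cor1}
For any integers $t \ge 3$ and $d \ge t^2/(t-2)$, we have
$$
e_t(d) = e_t^*(d+1) = \frac{d+t}{t^2}.
$$
For any integer $d \ge 2$, both $e_2(d)$ and $e_2^*(d+1)$ belong to the interval
$$
\left[ \frac{2(d+2)}{9}, \frac{d+2}{4} \right].
$$
\end{corollary}

The expression $(d+t)/t^2$ reduces to Alain's exponent for $t=d$ and to the value
predicted by Wirsing's conjecture for $t=1$. It is natural to expect that
$e_t(d) = (d+t)/t^2$ for all $1 \le t \le d$. Apart from $t=1$ and $t=2$, this remains
to be decided for $d = t+1$, for $d = t+2$, and for the five pairs
$(d,t) = (6,3)$, $(7,3)$, $(8,3)$, $(7,4)$, $(8,5)$.

\section{Proof of Theorems 1 and 3: construction of the polynomials by duality}

We treat both theorems together. From now on, either $t \ge 3$, $d \ge t^2/(t-2)$ and
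$w = (d+t)/t^2$, or $t = 2$, $d \ge 2$ and $w = 2(d+2)/9$. In both cases, $\xi$ is not
algebraic of degree at most $tw$. We write $x_+ = \max\{x, 0\}$ and set
$$
N = d+2, \qquad C = 2(1 + |\xi|), \qquad \delta = (2C)^{-N}.
$$
The letter $H$ denotes a real parameter greater than $1$, and $\rho = H^{-w}$.

Let $\varphi$ be a non-zero linear form on the space of polynomials of degree at most $d$,
taking integer values at integer polynomials. We say that $\varphi$ is {\it $H$-small} if
\begin{equation} \label{small}
\bigl| \varphi \bigl( (X - \xi)^j \bigr) \bigr| < \delta H^{-1} \rho^{-(t-j)_+},
\quad \mbox{for $0 \le j \le d$}.
\end{equation}

\begin{proposition} \label{prop}
There are arbitrarily large $H$ for which no $H$-small linear form exists.
\end{proposition}

This is proved in Section 4. Take such an $H$. The constants $c_1, c_2, c_3$ below do not
depend on it. Consider the convex body
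$$
{\cal C} = \Bigl\{ \sum_{j=0}^d a_j (X - \xi)^j \, : \,
a_j \in \mathbb{R}, \ |a_j| \le H \rho^{(t-j)_+} \Bigr\}
$$
and the lattice $\Lambda$ of integer polynomials of degree at most $d$. The first minimum
of the polar body of ${\cal C}$ with respect to the dual lattice is at least $\delta$.
By a theorem of Mahler \cite[Section VIII.5]{Ca}, its product with the last minimum of
${\cal C}$ is at most $(d+1)!$. So $(d+1)! \, \delta^{-1} {\cal C}$ contains $d+1$
linearly independent points of $\Lambda$, and every real polynomial of degree at most $d$
is congruent modulo $4 \Lambda$ to an element of $c_1 {\cal C}$. Put
$$
T(X) = c_2 H \prod_{i=1}^t (X - \xi - i \rho),
$$
where $c_2 > 0$ is still to be chosen. We can then find polynomials
$$
P_0 \in X^d + 2 + 4 \Lambda, \qquad P_1 \in X^{d+1} + 2 + 4 \Lambda
$$
such that $P_0 - T$ and $P_1 - T - (X - \xi)^{d+1}$ lie in $c_1 {\cal C}$.
The polynomial $P_0$ has degree $d$, and $P_1$ is monic of degree $d+1$. Both satisfy
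Eisenstein's criterion at the prime $2$, and both have height $O(H)$.

On the interval $[\xi, \xi + (t+1) \rho]$, the differences $|P_0 - T|$ and $|P_1 - T|$ are
at most $c_3 H \rho^t$, with $c_3$ independent of $c_2$. At the points
$\xi + (i + 1/2) \rho$, where $0 \le i \le t$, the values of $T$ alternate in sign and have
modulus at least $2^{-t} c_2 H \rho^t$. We choose $c_2 > 2^t c_3$. Then each of
$P_0$ and $P_1$ has $t$ distinct real roots $\alpha_i$ with
$$
0 < \alpha_i - \xi < (t+1) H^{-w}.
$$
We divide $P_0$ by its content. Since $H$ can be taken arbitrarily large, this yields
infinitely many polynomials of each kind, and Theorems \ref{tm1} and \ref{tm3} follow.
\qed

\section{Proof of Proposition 1: the polynomial attached to a linear form}

Put $\gamma = w/N$. We have
\begin{equation} \label{gam}
\frac{1}{N} \le t \gamma < \frac{1}{2} \quad \mbox{and} \quad (t+1)^2 \gamma \le 2.
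\end{equation}
Only the last inequality for $t \ge 3$ needs a comment. In that case the assumption on $d$ gives
\begin{equation} \label{ratio}
\frac{t \gamma}{1 - 2 t \gamma} = \frac{d+t}{(t-2)d} \le \frac{1}{t} + \frac{1}{t-2}.
\end{equation}
The right-hand side is at most $2t/(t-1)^2$, because $t^2 - 3t + 1 \ge 0$, and
$(t+1)^2 \gamma \le 2$ follows.

We start with the three lemmas in the plane. Points of $\mathbb{R}^2$ are compared
coordinatewise. For $\bp = (a,b)$ and $\bp' = (a', b')$, and with $\one = (1,1)$, we set
$$
\la \bp, \bp' \ra = a b' + a' b, \qquad
\Phi(\bp) = \la \bp, \one - \bp \ra = a + b - 2ab.
$$
On the square $[0, 1/2]^2$, the function $\Phi$ is non-decreasing in each variable and
satisfies $\Phi(\bp) \ge \max\{a,b\}$. Let
$$
\Omega = \{ \bx \in [1/N, 1/2] \times [0, 1/2] \, : \, \Phi(\bx) \le t \gamma \}.
$$
By (\ref{gam}), the point $(1/N, 0)$ belongs to $\Omega$.

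\begin{lemma} \label{plane1}
For all $\bx, \bx'$ in $\Omega$, we have $\la \bx, \bx' \ra \le \gamma$.
\end{lemma}

\pf
Write $\bx = (x,y)$ and $\bx' = (x', y')$. Assume first that $t=2$, so that $\gamma = 2/9$,
and put $s = x+y$. From $s - s^2/2 \le \Phi(\bx) \le 4/9$ we get $s \le 2/3$. Hence
$$
x^2 + y^2 \le \min \{ s^2, \, s^2 - s + 4/9 \} \le 2/9,
$$
and we conclude by the Cauchy--Schwarz inequality.

Let now $t \ge 3$. Since $\Phi(1/N, 1/t) = t \gamma$, we have $y = u/t$ and $y' = v/t$
with $u, v$ in $[0,1]$. The condition $\Phi(\bx) \le t \gamma$ means that
$x \le t \gamma - (1 - 2 t \gamma) y/(1 - 2y)$, and likewise for $\bx'$.
With $\sigma = u+v-1$, this gives
$$
\la \bx, \bx' \ra \le \gamma + \gamma \sigma - \frac{1 - 2 t \gamma}{t} \, S,
$$
where
$$
S = uv \Bigl( \frac{1}{t-2u} + \frac{1}{t-2v} \Bigr)
= \frac{2 (t - 1 - \sigma) uv}{t (t - 2 - 2 \sigma) + 4uv}.
$$
In view of (\ref{ratio}), it suffices to show that $S \ge \sigma/t + \sigma/(t-2)$
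when $\sigma > 0$. Note that $uv \ge \sigma$. If $2 \sigma \le t-2$, then the last
fraction does not increase when $uv$ is replaced by $\sigma$, so that
$S \ge \sigma/(t - 2 \sigma) + \sigma/(t-2)$. Otherwise $\sigma > (t-2)/2 \ge 1/(t-1)$, and
by convexity
$$
S \ge \frac{2 \sigma}{t - 1 - \sigma} \ge \frac{2 \sigma (t-1)}{t(t-2)}
= \frac{\sigma}{t} + \frac{\sigma}{t-2}.
$$
This proves the lemma.
\qed

\medskip

Let $\lambda$ be the function on $[0, \infty)$ which takes the value $k(t+1-k)$ at each
integer $k$ and is affine between consecutive integers. Then $\lambda(\nu) = t \nu$ for
$0 \le \nu \le 1$, and
\begin{equation} \label{lam}
\lambda(\nu) \le \nu (t + 1 - \nu), \qquad
\lambda(\nu + 1) = \lambda(\nu) + t - 2 \nu, \quad \mbox{for $\nu \ge 0$}.
\end{equation}
We call a pair $(\bp, \nu)$ {\it critical} if $\nu > 0$ and
$$
(\nu/N, 0) \le \bp \le (1/2, 1/2), \qquad \Phi(\bp) < \gamma \lambda(\nu).
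$$

\begin{lemma} \label{plane2}
If $(\bp, \nu)$ is critical and $\bx$ is in $\Omega$, then $\la \bp, \bx \ra < \gamma \nu$.
\end{lemma}

\pf
Write $\bp = (a,b)$. We claim that $\bp/\nu$ lies in $\Omega$ and that
$\Phi(\bp/\nu) < t \gamma$. We use the identity
$$
\Phi(\bp/\nu) = \frac{\Phi(\bp)}{\nu} + (\nu - 1) \frac{2ab}{\nu^2}.
$$
If $\nu \le 1$, the claim follows from $\max\{a,b\} \le \Phi(\bp) < t \gamma \nu < \nu/2$.
If $\nu > 1$, put $s = \sqrt{ab}$ and $s_0 = \nu \sqrt{\gamma/2}$.
By (\ref{lam}) and (\ref{gam}),
$$
2s(1-s) \le \Phi(\bp) < \gamma \nu (t + 1 - \nu) \le 2 s_0 (1 - s_0).
$$
As $s \le 1/2$, this forces $s < s_0$, that is, $2ab < \gamma \nu^2$. Therefore
$\Phi(\bp/\nu) < \gamma (t + 1 - \nu) + \gamma (\nu - 1) = t \gamma$, and the claim holds
in this case too.

If we increase slightly the second coordinate of $\bp/\nu$, we stay in $\Omega$, and the
pairing with $\bx$ strictly increases. It remains to apply Lemma \ref{plane1}.
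\qed

\begin{lemma} \label{plane3}
Let $(\bp, \nu)$ be critical, with $\nu > 1$. If a point $\bx$ satisfies
$$
\Bigl( \frac{1}{N}, 0 \Bigr) \le \bx \le \bp - \Bigl( \frac{\nu - 1}{N}, 0 \Bigr)
\quad \mbox{and} \quad \la \bx, \one - \bp \ra \le \gamma (t + 1 - \nu),
$$
then it belongs to $\Omega$.
\end{lemma}

\pf
Suppose that $\Phi(\bx) > t \gamma$. On the segment from $(1/N, 0)$ to $\bx$ there is a
point $\bx_0$ of $\Omega$ with $\Phi(\bx_0) = t \gamma$. Put
$\br_1 = ((\nu - 1)/N, 0)$ and $\br_2 = \bp - \bx_0$, so that $\br_1 \le \br_2$.
Lemma \ref{plane1} gives $\la \bx_0, \br_1 \ra \le \gamma (\nu - 1)$. On the other hand,
since $\bx_0 \le \bx$,
$$
\la \bx_0, \br_2 \ra = \Phi(\bx_0) - \la \bx_0, \one - \bp \ra \ge \gamma (\nu - 1).
$$
So there is a point $\br$ with $\br_1 \le \br \le \br_2$ and
$\la \bx_0, \br \ra = \gamma (\nu - 1)$. From $\bx_0 + \br \le \bp$ we get
$$
t \gamma + \Phi(\br) - 2 \gamma (\nu - 1) = \Phi(\bx_0 + \br) \le \Phi(\bp)
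< \gamma \lambda(\nu).
$$
By (\ref{lam}), this says that $\Phi(\br) < \gamma \lambda(\nu - 1)$.
Thus $(\br, \nu - 1)$ is critical, and the equality
$\la \bx_0, \br \ra = \gamma (\nu - 1)$ contradicts Lemma \ref{plane2}.
\qed

\medskip

We return to linear forms. We identify the polynomials of degree at most $d$ with the
binary forms of degree $d$ in $X$ and $Y$, allow complex coefficients, and put
$U = X - \xi Y$. Every non-constant integer binary form $F$, of degree $f$, factors as
$$
F = M(F) \, \ell_1 \cdots \ell_f, \qquad \ell_i = r_i U + s_i Y, \qquad
\max \{ |r_i|, |s_i| \} = 1,
$$
where $M(F) > 0$. Here $|s_i| = \min\{1, |\xi - \beta_i|\}$, if $\beta_i$ is the root,
possibly infinite, that corresponds to $\ell_i$. Since the Mahler measure of $F$ is at
least $1$, we have $M(F) \ge (1 + |\xi|)^{-f}$. Define $u_i$ in $[0,1]$ by
$\rho^{u_i} = \max \{ \rho, |s_i| \}$, and set
$$
D(F) = \min_{i} |s_i|, \qquad \nu(F) = \sum_{i=1}^f u_i, \qquad
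\bp(F) = \Bigl( \frac{f}{N}, \, \frac{\log (C^f M(F))}{\log H} \Bigr).
$$
The functions $\nu$ and $\bp$ depend on $H$. They are non-negative, and they turn products
into sums. The function $D$ does not depend on $H$.

For each non-zero integer linear form $\varphi$, we choose once and for all a primitive
integer binary form $G_\varphi$, of least possible degree $m$, such that
$\varphi(G_\varphi Q) = 0$ for every form $Q$ of degree $d-m$. Clearly $1 \le m \le d$.
As these are linear conditions with integer coefficients, no non-zero complex form of
smaller degree has this property.

In the next three lemmas, $\varphi$ is $H$-small, $G = G_\varphi$, and $m$ is the degree of $G$.

\begin{lemma} \label{hankel}
We have $m < N/2$.
\end{lemma}

\pf
If $d$ is odd, the forms of degree $(d+1)/2$ are subject to fewer conditions than they
have coefficients. Let $d = 2k$. The determinant of the bilinear form $\varphi(AB)$ on the
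integer forms of degree $k$ is an integer $\Delta$. We may compute it in the basis
$U^i Y^{k-i}$, where $0 \le i \le k$. If $\pi$ is a permutation of $\{0, \ldots, k\}$ and
exactly $n$ of the numbers $t - i - \pi(i)$ are positive, then their sum is at most
$nt - n(n-1) \le (t+1)^2/4$. By (\ref{small}) and (\ref{gam}),
$$
|\Delta| \le (k+1)! \, \delta^{k+1} H^{-N/2 + w (t+1)^2/4} < 1.
$$
Hence $\Delta = 0$ and $m \le k$.
\qed

\begin{lemma} \label{factor}
Let $F$ be an irreducible factor of $G$ in $\mathbb{Z}[X,Y]$, with $f$ and
$u_1, \ldots, u_f$ as above. For every integer $j$ with $0 \le j \le d-m+1$, we have
$$
\la \bp(F), \one - \bp(G) \ra
< \gamma \sum_{i=1}^f \bigl( j u_i + (t - j - \nu(G) + u_i)_+ \bigr).
$$
\end{lemma}

\pf
Let $z_i$ be the zero $(U,Y) = (-s_i, r_i)$ of $\ell_i$. On the forms $Q$ of degree
$d-m+1$, the map $Q \mapsto \varphi(QG/\ell_i)$ is non-zero, by the minimality of $m$, and it
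vanishes at the multiples of $\ell_i$. Therefore
\begin{equation} \label{omega}
\varphi(QG/\ell_i) = \omega_i \, Q(z_i), \quad \mbox{with $\omega_i \ne 0$}.
\end{equation}
Multiplying these equalities, we get
$$
M(F)^{-1} \prod_{i=1}^f \varphi(QG/\ell_i)
= \pm \, \frac{\omega_1 \cdots \omega_f}{M(F)^{N-m}} \, \Res(F,Q).
$$
Write $F = L_1 \cdots L_f$, with $L_1 = M(F) \ell_1$ and $L_i = \ell_i$ for $i \ge 2$.
The left-hand side is then
$$
\prod_{i=1}^f \varphi \Bigl( Q \cdot (G/F) \cdot \prod_{k \ne i} L_k \Bigr).
$$
For the fixed integer form $G/F$, this expression has integer coefficients, is symmetric in
$L_1, \ldots, L_f$, and is homogeneous of degree $f-1$ in each of them. By the theorem on
symmetric functions, it is an integer polynomial in the coefficients of $F$ and $Q$.
Furthermore, $\Res(F,Q)$ is a primitive polynomial in the coefficients of $Q$, because $F$
does not vanish modulo any prime. Hence $\omega_1 \cdots \omega_f / M(F)^{N-m}$ is a non-zero
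integer, and
\begin{equation} \label{lower}
M(F)^{N-m} \le |\omega_1 \cdots \omega_f|.
\end{equation}

We now bound $\omega_i$ from above. For a form $R = \sum a_k U^k Y^{n-k}$ and $r > 0$, put
$|R|_r = \sum |a_k| r^k$. These norms are submultiplicative, and (\ref{small}) gives
$$
|\varphi(R)| \le \delta H^{-1} \bigl( |R|_1 + \rho^{-t} |R|_\rho \bigr),
\quad \mbox{for $R$ of degree $d$}.
$$
Since $|\ell_i|_1 \le 2$ and $|\ell_i|_\rho \le 2 \rho^{u_i}$, and similarly for the other
linear factors of $G$,
$$
|G/\ell_i|_1 \le 2^{m-1} M(G), \qquad
|G/\ell_i|_\rho \le 2^{m-1} M(G) \rho^{\nu(G) - u_i}.
$$
One of the two forms $U \pm \rho Y$, call it $V$, satisfies
$|V(z_i)| \ge \max \{ |s_i|, \rho |r_i| \} = \rho^{u_i}$. One of the two forms $U$ and $Y$,
call it $W$, satisfies $|W(z_i)| = 1$. We take $Q = V^j W^{d-m+1-j}$ in (\ref{omega}).
As $|Q|_1 \le 2^j$ and $|Q|_\rho \le (2 \rho)^j$, we obtain
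$$
|\omega_i| \le 2^{d+1} \delta H^{-1} M(G) \, \rho^{- j u_i - (t - j - \nu(G) + u_i)_+}.
$$
Let $\Sigma$ be the sum in the statement. Since $2^{d+1} \delta C^N < 1$, it follows from
(\ref{lower}) that
$$
\bigl( C^f M(F) \bigr)^{N-m} < \bigl( H^{-1} C^m M(G) \bigr)^f H^{w \Sigma}.
$$
Taking logarithms and dividing by $N \log H$ gives the lemma.
\qed

\begin{lemma} \label{crit}
There is $\eta \ge 0$ such that the pair formed by
$$
\bp = \bp(G) + (0, w \eta) \quad \mbox{and} \quad \nu = \nu(G) + \eta
$$
is critical. Moreover, for every irreducible factor $F$ of $G$, we have
$\nu(F) > 1/(2(t+1)w)$, and the point
$$
\bx(F) = \frac{\bp(F)}{\max \{ 1, \nu(F) \}}
$$
belongs to $\Omega$.
\end{lemma}

\pf
We define $\eta$ by $\nu = \max \{ \nu(G), m + t - d - 1 \}$. Note that $\nu \le m$.
Since $\la \bp(F), (0, w \eta) \ra = \gamma f \eta$, Lemma \ref{factor} gives
\begin{equation} \label{star}
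\la \bp(F), \one - \bp \ra < \gamma \sum_{i=1}^f \bigl( j u_i + (t - j - \nu + u_i)_+ \bigr),
\quad \mbox{for $0 \le j \le d-m+1$}.
\end{equation}
Suppose that $\nu \ge t+1$. Then $\eta = 0$, and summing (\ref{star}) with $j=0$ over the
irreducible factors of $G$, counted with multiplicity, gives $\Phi(\bp) < 0$.
This is impossible, since $m/N < 1/2$.

Hence $\nu = k + \theta$, with an integer $k \le t$ and $0 \le \theta < 1$. As
$k \ge m+t-d-1$, we may take $j = t-k$ in (\ref{star}). The terms of the sum become
$(t-k) u_i + (u_i - \theta)_+$. Since $(u_i - \theta)_+ \le (1 - \theta) u_i$, we get
\begin{equation} \label{single}
\la \bp(F), \one - \bp \ra < \gamma (t + 1 - \nu) \, \nu(F).
\end{equation}

We show next that $\Phi(\bp) < \gamma \lambda(\nu)$. Assume that $\eta = 0$. If exactly $n$
of the $m$ numbers $u_i$ attached to $G$ exceed $\theta$, then
$$
\sum_{i=1}^m (u_i - \theta)_+ \le \min \{ n (1 - \theta), \, \nu - n \theta \}
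\le k (1 - \theta).
$$
Summing (\ref{star}) over the factors of $G$, we find
$$
\Phi(\bp) < \gamma \bigl( (t-k) \nu + k (1 - \theta) \bigr) = \gamma \lambda(\nu).
$$
Assume that $\eta > 0$. Then $\nu$ is an integer and $N - m = t + 1 - \nu$, so that
$\la (0, w \eta), \one - \bp \ra = \gamma (t + 1 - \nu) \eta$. Adding this to the sum of the
inequalities (\ref{single}), we find again
$\Phi(\bp) < \gamma (t + 1 - \nu) \nu = \gamma \lambda(\nu)$.

Write $\bp = (a,b)$. We know that $0 < a < 1/2$, so $\Phi(\bp) > 0$ and $\nu > 0$.
By (\ref{gam}) and (\ref{lam}), we have $(1-2a)(1-2b) = 1 - 2 \Phi(\bp) > 0$, whence $b < 1/2$.
Thus $(\bp, \nu)$ is critical. It also follows that the left-hand side of (\ref{single})
is at least $1/(2N)$, which gives the lower bound for $\nu(F)$.

It remains to prove that $\bx(F) = (x,y)$ is in $\Omega$. Since $\nu(F) \le f$, we have
$(1/N, 0) \le \bx(F) \le \bp$. If $\nu \le 1$, then $\Phi(\bx(F)) \le \Phi(\bp) < t \gamma$,
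and we are done. Let $\nu > 1$. By (\ref{single}),
\begin{equation} \label{norm}
\la \bx(F), \one - \bp \ra \le \gamma (t + 1 - \nu).
\end{equation}
Lemma \ref{plane3} will finish the proof once we know that $Nx \le m - \nu + 1$.
If $\eta = 0$, then
$$
Nx = \frac{f}{\max \{ 1, \nu(F) \}} \le f - \nu(F) + 1 \le m - \nu + 1,
$$
because every $u_i$ is at most $1$. If $\eta > 0$, then $m + t - d - 1 = \nu > 1$, which
excludes $t=2$. From (\ref{norm}) and $b < 1/2$ we get $x \le 2 t \gamma$. The assumption
$d \ge t^2/(t-2)$ now gives
$$
Nx \le 2 + 2d/t \le d + 2 - t = m - \nu + 1,
$$
as required.
\qed

\begin{lemma} \label{same}
If $\varphi$ and $\varphi'$ are $H$-small for the same $H$, then
$D(G_\varphi) = D(G_{\varphi'})$.
\end{lemma}

\pf
Put $G = G_\varphi$ and suppose that $D(G_{\varphi'}) < D(G)$. Choose an irreducible factor
$F$ of $G_{\varphi'}$ with $D(F) < D(G)$. It does not divide $G$. Let $u_1, \ldots, u_m$ and
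$u'_1, \ldots, u'_f$ be the numbers attached to $G$ and to $F$. The determinant of two
normalized linear factors satisfies $|r s' - r' s| \le |s| + |s'|$. Hence
$$
1 \le |\Res(G,F)| \le 2^{mf} M(G)^f M(F)^m \prod_{i,j} \rho^{\min \{ u_i, u'_j \}},
$$
and so
$$
\la \bp(G), \bp(F) \ra \ge \gamma \sum_{i,j} \min \{ u_i, u'_j \}.
$$
For a fixed $i$, the sum over $j$ is at least $u_i$, since $D(F) < D(G)$. It is also at least
$\sum_j u_i u'_j = u_i \nu(F)$. Therefore $\la \bp(G), \bx(F) \ra \ge \gamma \nu(G)$.

By Lemma \ref{crit} for $\varphi'$, the point $\bx(F)$ lies in $\Omega$. Let $\eta$ and
$(\bp, \nu)$ be given by Lemma \ref{crit} for $\varphi$. The first coordinate of $\bx(F)$ is
at least $1/N$, so $\la (0, w \eta), \bx(F) \ra \ge \gamma \eta$. We obtain
$\la \bp, \bx(F) \ra \ge \gamma \nu$, in contradiction with Lemma \ref{plane2}.
\qed

\medskip

Suppose finally that an $H$-small form $\varphi$ exists for every $H$ greater than some $H_0$.
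By Lemma \ref{same}, the number $D(G_\varphi)$ depends only on $H$. The inequalities
(\ref{small}) are strict, so a form which is $H$-small remains so when $H$ varies a little.
Thus $D(G_\varphi)$ is a locally constant function of $H$, and it takes a single value $D_0$
on $(H_0, \infty)$.

If $D_0 > 0$, then $\nu(G_\varphi) \le d \log (1/D_0) / (w \log H)$. For large $H$, this
contradicts the lower bound for $\nu(F)$ in Lemma \ref{crit}.

If $D_0 = 0$, then $\xi$ is algebraic, of degree $f$ say, and its homogenized minimal
polynomial $F$ divides all the forms $G_\varphi$ in question. By Lemma \ref{crit}, the
point $\bx(F)$ lies in $\Omega$ for every $H > H_0$, so its first coordinate is at most
$t \gamma$. Since $\nu(F)$ tends to $1$ as $H$ tends to infinity, we get $f \le tw$,
contrary to the assumption on $\xi$.

This proves Proposition \ref{prop}.
\qed

\bigskip

\end{document}
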